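\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Optimal bounds on the impact of nuclear gluons on neutrino-induced leptoquark production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study leptoquark production by ultra-high energy neutrinos on a nucleus, including energies below the free-nucleon threshold $E_0$. That region is governed by partons with $x>1$, where the gluon distribution is unmeasured, and the existing calculation rests on an ansatz for it. We remove the ansatz. To all orders in the leading logarithms, we prove that the production rate is at most $\kappa$ times a reference rate built from the nuclear structure function $F_2$ alone, and we find the best possible $\kappa$ in closed form. The bound holds for every nucleus, for all non-negative input parton distributions, for scalar and vector leptoquarks, and for every flux whose local spectral index stays above some $\gamma>1$. For first-generation couplings a lower bound shows that production below $E_0$ does occur, and the two bounds fix its rate within a factor 2.35 at a mass of 400~GeV and 2.61 at 1~TeV. For oxygen, an $E^{-2}$ flux and the published exponential slopes of $F_2$, the charm-channel rate below $E_0$ is smaller than the earlier estimate by a factor of at least 45 to 900, depending on the slope.
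\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec_intro}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Astrophysical neutrinos reach the Earth with energies of a PeV and more~\cite{IceCube}. Their collisions in the water or ice of a telescope test lepton--quark interactions at invariant masses in the TeV range. Leptoquarks are natural targets of such tests. These colored bosons appear when quarks and leptons are unified~\cite{PS,GG}, and a neutrino can produce one either on a quark or on a gluon.

Leptoquark production by cosmic neutrinos has been examined many times~\cite{Robinett,DR,Anchordoqui,Becirevic,Kirk,Bai}. The next-to-leading order QCD corrections for scalars are known~\cite{KS,Plehn} and were applied to neutrinos in~\cite{DR}. The role of the gluon channel for heavy flavors was stressed in~\cite{Becirevic}. As far as we know, these studies use parton distributions that end at $x=1$. A leptoquark of mass $M$ then cannot be produced below the neutrino energy $E_0=M^2/(2m_{\rm N})$, where $m_{\rm N}$ is the target mass per nucleon.

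In a nucleus of mass number $A$ the variable $x$ extends to $A$~\cite{FS}. Alikhanov~\cite{Alikhanov} pointed out that this lowers the production threshold. He estimated the effect for oxygen by giving the whole nucleus the gluon distribution of a free nucleon, and we know of no other calculation of it. The size of the effect rests entirely on that ansatz, because gluons with $x>1$ have not been measured. Quarks with $x>1$ have been measured through $F_2$~\cite{BCDMS,CCFR,Fomin}. However, the QCD evolution of these data in~\cite{FCS} neglects the gluon, and the collider predictions of~\cite{FSS} use a nuclear model. Neither tells us how large an effect an arbitrary gluon distribution could have.

In this article we answer that question without a model. Gluons that produce leptoquarks at the scale $M$ must already have produced quarks at the scale where $F_2$ is measured, and we turn this fact into an inequality with an optimal constant. We use the familiar probabilistic reading of parton evolution~\cite{DP,CQ,CCG} and standard facts on stochastic ordering~\cite{SS}. Transform solutions of the coupled evolution equations are also well known (see, e.g.,~\cite{Block}), and for an unbroken power-law flux our inequality is an elementary statement about Mellin moments. The new step is a monotonicity property of the evolution in $x$ space. It shows that the same moments control every steeper flux, including one cut off at $E_0$.

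Section~\ref{sec_model} collects the partonic cross sections. In section~\ref{sec_gluon} we solve the evolution equations for an arbitrary nuclear gluon distribution and prove the monotonicity property. The bounds are derived in section~\ref{sec_bounds} and evaluated for oxygen in section~\ref{sec_num}. Section~\ref{sec_concl} summarizes the results and their limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The leptoquark model\label{sec_model}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We take one scalar or vector state from the classification of Buchm\"uller, R\"uckl and Wyler~\cite{BRW}, coupled to one neutrino and one quark flavor:
\begin{equation}
\mathcal L=\lambda\,\bar q^{\,c}_{\rm L}\nu_{\rm L}\,\mathcal S+{\rm H.c.}
\qquad\text{or}\qquad
\mathcal L=h\,\bar q_{\rm L}\gamma^\mu\nu_{\rm L}V_\mu+{\rm H.c.}
\end{equation}
The other chiral structures give the same cross sections, up to an exchange of quarks and antiquarks. The spin-summed squared amplitudes for neutrino--quark fusion are $\lambda^2\hat s$ and $2h^2\hat s$. Averaging over the quark spin, one finds for on-shell production
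\begin{equation}
\hat\sigma_q=\sigma_0M^2\delta(\hat s-M^2),\qquad
\sigma_0=\frac{\pi\lambda^2}{2M^2}\ \ \text{(scalar)},\qquad
\sigma_0=\frac{\pi h^2}{M^2}\ \ \text{(vector)}.
\end{equation}
For a scalar and $m_q\ll M$, the neutrino--gluon cross section~\cite{Djouadi} reduces to
\begin{equation}
\hat\sigma_g=\sigma_0\frac{\alpha_s}{2\pi}\,z\left[P_{qg}(z)\ln\frac{M^2}{m_q^2}+c_g(z)\right],\quad
c_g=P_{qg}\ln\frac{(1-z)^2}{z}+z(1-z)(2+\ln z),\label{sigg}
\end{equation}
with $z=M^2/\hat s$ and $P_{qg}=[z^2+(1-z)^2]/2$. Since $z(1-z)\le P_{qg}$, we have $c_g\le P_{qg}\max(2,-\ln z)$, so that
\begin{equation}
\frac{\alpha_s}{2\pi}c_g(z)\le\epsilon P_{qg}(z)\quad\text{for } z\ge\frac1A,\qquad
\epsilon=\frac{\alpha_s(M^2)}{2\pi}\max(2,\ln A).\label{eps}
\end{equation}

The large logarithm in~\eqref{sigg} is the first term of a series summed by the evolution of the quark distributions. Let $f_i(x,\mu^2)$ be the distribution per nucleon of the quark or antiquark $i$. Here $x/A$ is the fraction of the nuclear momentum, so $0<x\le A$. At leading-logarithmic accuracy the cross section per nucleon is
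\begin{equation}
\sigma(E)=\sigma_0\,x\sum_i b_if_i(x,M^2),\qquad x=E_0/E.\label{sigma}
\end{equation}
The weights $b_i\ge0$ sum to one. For equal neutrino and antineutrino fluxes, $b_q=b_{\bar q}=1/2$ for the coupled flavor and the other weights vanish. Equation~\eqref{sigma} also holds for vectors, because the collinear logarithms do not involve the model-dependent leptoquark--gluon vertex.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon distributions in nuclei\label{sec_gluon}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We work at leading twist and make two assumptions.
\begin{enumerate}
\item At some scale $Q_0$ the nuclear quark and gluon distributions $f_i^0$ and $g^0$ are non-negative. They are otherwise arbitrary.
\item Above $Q_0$ they obey the leading-order evolution equations~\cite{DGLAP} with $n_{\rm f}=5$ massless flavors.
\end{enumerate}
Positivity can fail at low scales~\cite{CRS}, but it is estimated to hold for $Q_0^2\gtrsim5~{\rm GeV}^2$~\cite{Candido}. In terms of
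\begin{equation}
t=\int_{Q_0^2}^{\mu^2}\frac{\alpha_s}{2\pi}\frac{{\rm d}\mu'^2}{\mu'^2}
=\frac{6}{23}\ln\frac{\ln(\mu^2/\Lambda^2)}{\ln(Q_0^2/\Lambda^2)},\label{time}
\end{equation}
the equations read
\begin{equation}
\partial_tf_i=P_{qq}\otimes f_i+P_{qg}\otimes g,\qquad
\partial_tg=P_{gq}\otimes\sum_if_i+P_{gg}\otimes g,\label{dglap}
\end{equation}
where $(K\otimes f)(x)=\int_0^1K(z)f(x/z)\,{\rm d}z/z$. For $z<1$,
\begin{equation}
P_{qq}=\frac43\,\frac{1+z^2}{1-z},\qquad
P_{gq}=\frac43\,\frac{1+(1-z)^2}{z},\qquad
P_{gg}=6\,\frac{(1-z+z^2)^2}{z(1-z)},
\end{equation}
and the diagonal kernels have the usual virtual terms at $z=1$. Note that $P_{gg}>P_{qq}$ for $z<1$, because $6(1-z+z^2)^2\ge27/8>8/3\ge\frac43z(1+z^2)$.

Introduce the convolution exponentials
\begin{equation}
D_t=\exp_\otimes(tP_{qq}),\qquad H_t=\exp_\otimes\big(t(P_{gg}-P_{qq})\big).
\end{equation}
Both are non-negative measures on $(0,1]$. Indeed, with a cutoff near $z=1$, each generator is a non-negative function plus a multiple of $\delta(1-z)$. Its exponential is then a positive constant times a series of non-negative terms, and positivity survives the removal of the cutoff.

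Since convolutions commute, we can factor $D_t$ out of all distributions:
\begin{equation}
f_i=D_t\otimes\big[f_i^0+U(t)\big],\qquad g=D_t\otimes\tilde g(t).\label{factor}
\end{equation}
The flavor-independent term $D_t\otimes U$ describes the quarks created by gluon splitting above $Q_0$. Its contribution to~\eqref{sigma}, which we call $\sigma_{\rm gl}$, is the resummed neutrino--gluon cross section. With $\Sigma^0=\sum_if_i^0$, equations~\eqref{dglap} become
\begin{equation}
\partial_tU=P_{qg}\otimes\tilde g,\qquad
\partial_t\tilde g=P_{gq}\otimes(\Sigma^0+2n_{\rm f}U)+(P_{gg}-P_{qq})\otimes\tilde g,\label{red}
\end{equation}
with $U(0)=0$ and $\tilde g(0)=g^0$.

For $\gamma>1$, let a hat denote the moment $\hat K=\int z^{\gamma-1}K(z)\,{\rm d}z$. Put $C=2n_{\rm f}P_{qg}\otimes P_{gq}$, $c=\hat C>0$ and $\delta=\hat P_{gg}-\hat P_{qq}$. A Laplace transform of~\eqref{red} gives
\begin{equation}
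\int_0^\infty{\rm e}^{-\omega t}\hat U(t)\,{\rm d}t
=\frac{\hat P_{qg}}{\omega(\omega-\delta)-c}\left(\hat g^0+\frac{\hat P_{gq}}{\omega}\hat\Sigma^0\right).\label{laplace}
\end{equation}
Expanding in $c$ and inverting both transforms, we obtain $U=U_g\otimes g^0+U_q\otimes\Sigma^0$, where
\begin{align}
U_g(t)&=\sum_{n=0}^\infty\int_0^t{\rm d}\tau\,\frac{[\tau(t-\tau)]^n}{(n!)^2}\,P_{qg}\otimes C^{\otimes n}\otimes H_\tau,\label{Ug}\\
U_q(t)&=P_{gq}\otimes\int_0^tU_g(t')\,{\rm d}t'.\label{Uq}
\end{align}
In~\eqref{Ug}, $\tau$ is the evolution time that the parton spends as a gluon, and $n$ counts its returns from quark to gluon. Both kernels are non-negative and increase with $t$. Their moments follow directly from~\eqref{laplace}:
\begin{equation}
\hat U_g(t)=\hat P_{qg}\frac{{\rm e}^{\omega_+t}-{\rm e}^{\omega_-t}}{\omega_+-\omega_-},\qquad
\hat U_q(t)=\hat P_{gq}\int_0^t\hat U_g\,{\rm d}t',\qquad
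\omega_\pm=\frac{\delta\pm\sqrt{\delta^2+4c}}{2}.\label{mom}
\end{equation}

To a non-negative kernel $K$ we attach the probability law $[K]=z^{\gamma-1}K(z)\,{\rm d}z/\hat K$. The law of a convolution is that of a product of independent variables. The following lemma states that the kernels $U_j$ become softer as they grow.

\medskip\noindent{\bf Lemma.} {\it Let $W$ be bounded and non-decreasing on $(0,1]$, and let $\theta_j(t)$ be its mean under $[U_j(t)]$, with $j=g,q$. Then $\theta_j(t)$ is non-increasing for $t>0$.}

\medskip\noindent{\it Proof.} By~\eqref{Ug}, a variable $z$ with law $[U_g(t)]$ can be drawn in three steps. First draw $\tau\in(0,t)$ with density
\begin{equation}
\pi_t(\tau)\propto{\rm e}^{\delta\tau}B(v),\qquad v=c\,\tau(t-\tau),\qquad B(v)=\sum_{n\ge0}\frac{v^n}{(n!)^2}.
\end{equation}
Next draw $n$ with probability $v^n/[(n!)^2B(v)]$. Finally draw $z$ from $[P_{qg}\otimes C^{\otimes n}\otimes H_\tau]$. Given $t'>t$, we shall couple the draws for $t$ and $t'$ so that $z'\le z$. We use the fact that if the ratio of two probability densities is non-decreasing, then every quantile of the first is at least the same quantile of the second~\cite{SS}.

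The product formula for Bessel functions gives $B(v)=I_0(2\sqrt v)=\prod_m(1+v/v_m)$, where $2\sqrt{v_m}$ are the positive zeros of $J_0$. Hence
\begin{equation}
\frac{\partial}{\partial t}\ln B\big(c\tau(t-\tau)\big)=\sum_m\frac{1}{t-\tau+v_m/(c\tau)}.
\end{equation}
Every term increases with $\tau$. The ratio $\pi_{t'}/\pi_t$ therefore increases on $(0,t)$, and it is infinite on $(t,t')$. So each quantile of $\tau'$ is at least the same quantile of $\tau$.

The density of $t-\tau$ has the same form as $\pi_t$, with $\delta$ replaced by $-\delta$. Thus each quantile of $t'-\tau'$ is also at least the same quantile of $t-\tau$. Take one uniform variable $p\in(0,1)$, and let $\tau$ and $\tau'$ be the $p$-quantiles of $\pi_t$ and $\pi_{t'}$. Then $t-\tau$ and $t'-\tau'$ are the $(1-p)$-quantiles of their own laws, and we have simultaneously
\begin{equation}
\tau'\ge\tau,\qquad t'-\tau'\ge t-\tau.
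\end{equation}
Consequently $v'\ge v$. The ratio of the two laws of $n$ is proportional to $(v'/v)^n$, so a second quantile coupling gives $n'\ge n$. We may now obtain $z'$ by multiplying $z$ by an independent variable with law $[C^{\otimes(n'-n)}\otimes H_{\tau'-\tau}]$. This variable is at most one. Hence $z'\le z$ and $\theta_g(t')\le\theta_g(t)$.

For $j=q$, let $\tilde W(z)$ be the mean of $W(z\zeta)$ over $\zeta$ with law $[P_{gq}]$. This function is non-decreasing, so its mean $\tilde\theta_g(t)$ under $[U_g(t)]$ is non-increasing. By~\eqref{Uq}, $\theta_q(t)$ is the average of $\tilde\theta_g$ over $(0,t)$ with the weight $\hat U_g$. A running average of a non-increasing function is non-increasing. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on the production rate\label{sec_bounds}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Suppose that the structure function per nucleon, $F_2=x\sum_ia_if_i$ with $a_i=e_i^2$, is known at a scale $Q$ with $Q_0<Q<M$. Let $t_1$ and $t_2$ be the values of~\eqref{time} at $Q$ and $M$. Put $\Delta=t_2-t_1$ and $a=\sum_ia_i=22/9$. We define
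\begin{equation}
F_*(x)=\int_{x/A}^1D_\Delta(z)\,F_2(x/z,Q^2)\,{\rm d}z.\label{Fstar}
\end{equation}
This is $F_2$ evolved to $M$ with the gluon term omitted, as in~\cite{FCS}. Here it serves only as a reference function that can be computed from the data.

Consider a flux $\Phi(E)$ for which $E^\gamma\Phi(E)$ is non-increasing for some $\gamma>1$. Equivalently, $\Phi=\Phi_0x^\gamma w(x)$ with $w$ non-negative and non-decreasing. This class contains power laws with steepening breaks and exponential cutoffs, and it is closed under any cut $E<E_{\max}$. The production rate per nucleon and the reference rate are
\begin{equation}
R=\int\Phi(E)\,\sigma(E)\,{\rm d}E,\qquad R_*=\sigma_0\int\Phi(E)\,F_*(E_0/E)\,{\rm d}E.
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Under assumptions {\rm(i)} and {\rm(ii)}, for every nucleus and every such flux,
\begin{equation}
R\le\kappa R_*,\qquad
\kappa=\max\left\{\frac{\hat U_g(t_2)}{a\,\hat U_g(t_1)},\ \max_i\frac{b_i+\hat U_q(t_2)}{a_i+a\,\hat U_q(t_1)},\ \max_i\frac{b_i}{a_i}\right\}.\label{main}
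\end{equation}
The part of the rate due to $\sigma_{\rm gl}$ obeys the same bound, with a constant $\kappa_{\rm gl}$ obtained by setting all $b_i=0$. If $b_q=b_{\bar q}=1/2$, and $f_q^0+f_{\bar q}^0$ is nowhere smaller than the same sum for any other flavor, then also
\begin{equation}
\sigma(E)\ge\sigma_0F_*(E_0/E)/a\quad\text{for all }E,\qquad\text{and hence}\quad R\ge R_*/a.\label{lower}
\end{equation}
None of these constants can be improved over the stated classes of inputs and fluxes.}

\medskip\noindent{\it Proof.} Equation~\eqref{factor} and $D_\Delta\otimes D_{t_1}=D_{t_2}$ give
\begin{equation}
\frac{\sigma}{\sigma_0x}=D_{t_2}\otimes\Big[\sum_ib_if_i^0+U(t_2)\Big],\qquad
\frac{F_*}{x}=D_{t_2}\otimes\Big[\sum_ia_if_i^0+aU(t_1)\Big].\label{pair}
\end{equation}
Setting $b_i=0$ in the first expression gives $\sigma_{\rm gl}$. Both rates are linear in the non-negative input, so it is enough to treat one parton species concentrated at one point $y\le A$. Define
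\begin{equation}
W(z)=\int_0^1\zeta^{\gamma-1}D_{t_2}(\zeta)\,w(yz\zeta)\,{\rm d}\zeta,
\end{equation}
which is non-negative, bounded and non-decreasing. Use $|{\rm d}E|=E_0\,{\rm d}x/x^2$ and drop the common factor $\sigma_0\Phi_0E_0y^{\gamma-1}$. For an input gluon we find
\begin{equation}
R=\hat U_g(t_2)\,\theta_g(t_2),\qquad R_*=a\,\hat U_g(t_1)\,\theta_g(t_1),\label{Rg}
\end{equation}
and the lemma gives $R\le\kappa R_*$. For an input quark or antiquark $i$,
\begin{equation}
R=b_iW(1)+\hat U_q(t_2)\,\theta_q(t_2),\qquad R_*=a_iW(1)+a\,\hat U_q(t_1)\,\theta_q(t_1).\label{Rq}
\end{equation}
Write $\theta=\theta_q(t_1)$. Since $0\le\theta_q(t_2)\le\theta\le W(1)$,
\begin{align}
R&\le b_i\,[W(1)-\theta]+[b_i+\hat U_q(t_2)]\,\theta\nonumber\\
&\le\kappa a_i\,[W(1)-\theta]+\kappa\,[a_i+a\hat U_q(t_1)]\,\theta=\kappa R_*.
\end{align}
This proves~\eqref{main}. Under the flavor condition, $\sum_ia_if_i^0\le a\sum_ib_if_i^0$. Together with $U(t_1)\le U(t_2)$ and~\eqref{pair}, this proves~\eqref{lower}.

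It remains to show optimality. For $w=1$ the function $W$ is constant, and~\eqref{Rg} and~\eqref{Rq} give exactly the first two entries of $\kappa$. Next let $w$ be a unit step at $x_c<y$, and let $x_c\to y$. Then $W(1)>0$, while $W$ vanishes for $z<x_c/y$. As $U_q$ has no atom at $z=1$, we get $\theta_q/W(1)\to0$ and $R/R_*\to b_i/a_i$. With equal input in all quark species, the same limit gives $R/R_*\to1/a$. The sum rules do not alter these limits. The momentum sum rule only normalizes the input, and the valence sum rules can be met by adding quarks at $x\to0$, which contribute nothing for $\gamma>1$. \hfill$\square$

\medskip
The theorem has three extensions that we shall use.

{\it Isoscalar nuclei.} If $f_u^0=f_d^0$ and $f_{\bar u}^0=f_{\bar d}^0$, we may average $a_i$ and $b_i$ over the isospin partners in~\eqref{pair}, and hence in~\eqref{main}. For a first-generation coupling this gives $a_i=5/18$ and $b_i=1/4$ for the four light species.

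{\it The non-logarithmic gluon term.} For $E\le E_0$ only $z\ge1/A$ contributes. By~\eqref{eps} and~\eqref{red}, adding the term $c_g$ to~\eqref{sigma} then raises the cross section by at most $\epsilon\sigma_0x\,D_{t_2}\otimes\partial_tU$. At fixed $W$ the lemma gives $\partial_t(\hat U_j\theta_j)\le\theta_j\,\partial_t\hat U_j$. For scalar leptoquarks below $E_0$, the upper bound therefore remains valid with this term included, after the replacement
\begin{equation}
\hat U_j(t_2)\ \to\ \hat U_j(t_2)+\epsilon\,\partial_t\hat U_j(t_2).\label{nlo}
\end{equation}

{\it Fixed energy.} By~\eqref{Ug} and~\eqref{Uq}, $\sigma_{\rm gl}$ is a non-negative superposition of the functions $zP_{qg}(z)$ with $z=x/y\le1$. Since $P_{qg}/z^2=[1+(1/z-1)^2]/2$ decreases with $z$, the ratio $\sigma_{\rm gl}/x^3$ is non-increasing in $x$. The integral of $\sigma_{\rm gl}$ over $(x',x)$ is thus at least its value at $x$ times $(x^4-x'^4)/(4x^3)$. Applying the theorem with $\gamma=2$ and $w$ a unit step at $x'$, we obtain
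\begin{equation}
\sigma_{\rm gl}(E)\le\kappa_{\rm gl}\,\sigma_0\,\frac{4x^3}{x^4-x'^4}\int_{x'}^AF_*(y)\,{\rm d}y
\qquad\text{for every }0<x'<x=E_0/E.\label{point}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical results\label{sec_num}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
All numbers in this section are direct evaluations of closed formulas. We consider oxygen, equal neutrino and antineutrino fluxes, and $\gamma=2$. We keep the values $Q_0^2=5~{\rm GeV}^2$ and $\Lambda=0.2$~GeV of~\cite{Alikhanov}, and take $Q^2=125~{\rm GeV}^2$. For $\gamma=2$ one has $\hat P_{qg}=1/6$, $\hat P_{gq}=-\hat P_{qq}=16/9$ and $\hat P_{gg}=-5/3$, so that~\eqref{mom} becomes
\begin{equation}
\hat U_g=\frac3{62}\left({\rm e}^{16t/9}-{\rm e}^{-5t/3}\right),\qquad
\hat U_q=\frac{15\,{\rm e}^{16t/9}+16\,{\rm e}^{-5t/3}-31}{310}.
\end{equation}
At $t_1=0.1333$ these equal $0.02257$ and $0.00266$. The resulting constants are listed in table~\ref{tab1}. They do not depend on the shape or size of $F_2$. For a first-generation coupling, if no heavier flavor exceeds the light ones at $Q_0$, the upper and lower bounds differ only by the factor $\hat U_g(t_2)/\hat U_g(t_1)$ given in the last column.

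\begin{table}[h]
\caption{\label{tab1}Optimal constants for an isoscalar nucleus and $\gamma=2$. The constant $\kappa_c$ allows for any charm content at $Q_0$.}
\begin{center}
\begin{tabular}{lcccccc}
\hline
$M$ & $t_2$ & $\hat U_g(t_2)$ & $\hat U_q(t_2)$ & $\kappa_{\rm gl}=\kappa_{u,d}$ & $\kappa_c$ & $a\kappa_{u,d}$\\
\hline
400~GeV & 0.2992 & 0.05298 & 0.01371 & 0.961 & 1.140 & 2.35\\
1~TeV   & 0.3289 & 0.05886 & 0.01666 & 1.067 & 1.146 & 2.61\\
\hline
\end{tabular}
\end{center}
\end{table}

From now on we set $M=400$~GeV, to compare with~\cite{Alikhanov}. Then $E_0\approx86$~TeV and, for a scalar, $\sigma_0=3.8\times10^{-33}\lambda^2~{\rm cm}^2$. Equation~\eqref{eps} gives $\epsilon=0.048$, and the replacement~\eqref{nlo} raises $\kappa_{\rm gl}$ only to 1.13 and $\kappa_c$ only to 1.15.

The large-$x$ data are usually described by
\begin{equation}
F_2(x,Q^2)=F_2(0.75,Q^2)\,{\rm e}^{-k(x-0.75)},\qquad x\ge0.75.\label{fit}
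\end{equation}
The published slopes disagree. Muon scattering on carbon gives $k=16.5$~\cite{BCDMS}, and neutrino scattering on iron gives $k=8.3$~\cite{CCFR}. Electron scattering on carbon~\cite{Fomin}, evolved to $125~{\rm GeV}^2$, gives $k=13$~\cite{FCS}. We use each of them in turn for oxygen and continue~\eqref{fit} beyond the fitted range $x\lesssim1.25$. For the normalization we adopt the round benchmark value $F_2(0.75,Q^2)=0.01$. All absolute bounds below are proportional to it.

The moments of $D_\Delta$ are
\begin{equation}
d(N)=\int_0^1z^{N-1}D_\Delta\,{\rm d}z=\exp\left\{\frac{4\Delta}{3}\left[\frac32+\frac1{N(N+1)}-2\psi(N+1)-2\gamma_{\rm E}\right]\right\}.
\end{equation}
From~\eqref{Fstar}, \eqref{fit} and $1/z-1\ge-\ln z$ we get, for $x\ge0.75$,
\begin{equation}
\int_x^AF_*\,{\rm d}y\le\frac{F_2(x)}{k}\int_0^1zD_\Delta(z)\,{\rm e}^{-kx(1/z-1)}\,{\rm d}z\le\frac{F_2(x)}{k}\,d(kx+2).\label{tail}
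\end{equation}
This is nearly an equality. Indeed, ${\rm e}^{-k(1/z-1)}\ge z^k[1-\frac k2(1/z-1)^2]$. At $x=1$ the relative deficit is therefore at most $\frac k2[d(k)-2d(k+1)+d(k+2)]/d(k+2)$, apart from a term of order ${\rm e}^{-k(A-1)}$. It is below 3\% for all three slopes.

For $\Phi=\Phi_0(E_0/E)^2$ we write the rate from $E<E_0$ as $\sigma_0\Phi_0E_0I$, where $I=\int_1^A(\sigma/\sigma_0)\,{\rm d}x$. The bounds on $I$ are given in table~\ref{tab2}. At fixed energy, equations~\eqref{point} and~\eqref{tail} with $x'=x-1/k$ give
\begin{equation}
\sigma_{\rm gl}(E)\le\frac{{\rm e}\,\kappa_{\rm gl}}{1-3/(2kx)}\,\sigma_0F_2(x,Q^2)\,d(kx+1),\qquad E\le E_0.
\end{equation}
For a scalar and $k=13$, the right-hand side is $1.5\times10^{-36}\lambda^2~{\rm cm}^2$ at $E=E_0$ and $5\times10^{-38}\lambda^2~{\rm cm}^2$ at $E=0.8E_0$.

\begin{table}[h]
\caption{\label{tab2}Rates below $E_0$ for $M=400$~GeV and an $E^{-2}$ flux, valid for any non-negative gluon input. Here $I_*$ is the right-hand side of~\eqref{tail} at $x=1$, and $I_{\rm ans}$ is defined in~\eqref{ansatz}. The lower limits include the 3\% deficit.}
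\begin{center}
\begin{tabular}{cccccc}
\hline
$k$ & $F_2(1,Q^2)$ & $10^6I_*$ & $10^6I_{u,d}$ & $10^6I_c$ & $I_{\rm ans}/I_c$\\
\hline
16.5 & $1.6\times10^{-4}$ & 2.88 & 1.1--2.8 & $\le3.3$ & $\ge900$\\
13   & $3.9\times10^{-4}$ & 9.58 & 3.8--9.3 & $\le11$  & $\ge270$\\
8.3  & $1.3\times10^{-3}$ & 57.1 & 22--55   & $\le66$  & $\ge45$\\
\hline
\end{tabular}
\end{center}
\end{table}

We now compare with~\cite{Alikhanov}, where the nucleus carries a gluon distribution $G(\xi)$ in the fraction $\xi$ of its total momentum. The logarithmic term of~\eqref{sigg} gives, for that ansatz,
\begin{equation}
I_{\rm ans}=\frac{\alpha_s}{2\pi}\ln\frac{M^2}{m_c^2}\int_{1/16}^1{\rm d}\xi\,\xi G(\xi)\int_{1/(16\xi)}^1zP_{qg}(z)\,{\rm d}z,\qquad
\xi G=0.025\,{\rm e}^{\sqrt{24t_2\ln(1/\xi)}}.\label{ansatz}
\end{equation}
We have used the standard double-logarithmic coefficient under the root. The coefficient printed in~\cite{Alikhanov} is three times larger and would only increase $I_{\rm ans}$.

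With the values $\alpha_s=0.09$ and $m_c=1.3$~GeV used there, the prefactor is 0.164. For $\xi\ge1/8$ the inner integral is at least $25/192$. The decreasing function $\xi G$ equals 0.586, 0.233 and 0.025 at $\xi=1/4$, $1/2$ and 1, so its integral over $(1/8,1)$ exceeds 0.143. Hence $I_{\rm ans}>3\times10^{-3}$, far above every upper bound in table~\ref{tab2}.

A large gap remains without the exponential continuation. Suppose that~\eqref{fit} with $k=13$ holds only up to $x=1.25$, and that $F_2$ merely does not increase from there to $x=16$. Then
\begin{equation}
I_c\le\kappa_c\,d(2)\int_1^{16}F_2\,{\rm d}x<2.2\times10^{-4},
\end{equation}
which is still more than 13 times smaller than $I_{\rm ans}$.

Finally, consider the whole $E^{-2}$ spectrum. If gluons carry the fraction $r$ of the nuclear momentum at $Q_0$, the momentum sum rule and~\eqref{factor} give
\begin{equation}
\int_0^A\frac{\sigma_{\rm gl}}{\sigma_0}\,{\rm d}x={\rm e}^{-16t_2/9}\left[r\,\hat U_g(t_2)+(1-r)\,\hat U_q(t_2)\right]=0.0081+0.0231\,r.\label{sum}
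\end{equation}
This does not depend on the shape of the gluon distribution. Moving gluon momentum to $x>1$ therefore shifts events to lower energies without adding any. In~\cite{Alikhanov} the nuclear term is added to the full nucleon term, which counts the gluon momentum twice. Equation~\eqref{sum} and table~\ref{tab2} show that less than 1\% of the charm-channel events come from $E<E_0$, for any $r$ and for all three slopes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions\label{sec_concl}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A nucleus can produce a leptoquark at neutrino energies that are too low for a free nucleon. We have shown that the size of this effect can be controlled without knowing the nuclear gluon distribution. Inequality~\eqref{main} bounds the rate by the structure function $F_2$, with an optimal constant that is independent of $A$ and close to one in the cases considered. For first-generation couplings, inequality~\eqref{lower} establishes the threshold shift proposed in~\cite{Alikhanov} as far as $F_2$ extends beyond $x=1$. The two inequalities together fix the rate within a factor of less than three. For oxygen the shift yields far fewer events than previously estimated.

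The inequalities are exact for on-shell production in the leading-logarithmic, leading-twist approximation with five massless flavors. Of the next-to-leading corrections we have bounded only the explicit gluon term of the scalar production cross section. Off-shell exchange, which has no threshold, is a separate contribution. The constants are optimal over all admissible inputs and fluxes, and need not be attained for one given $F_2$ and flux. The absolute rates also rely on the benchmark~\eqref{fit}, whose slope is now a larger source of uncertainty than the gluon. A better measurement of $F_2$ at $x>1$ would translate directly into a sharper prediction.

\end{document}
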